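\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\C}{\mathbb{C}}
\newcommand{\rk}{\operatorname{rk}}\newcommand{\td}{\operatorname{td}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\ini}{\operatorname{in}}\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{One Exponential Point Implies Many}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An exponential point of a variety $V\subseteq\C^n\times(\C^*)^n$ is a point of the form $(z,e^z)$. We show that if a perfectly rotund variety has a single exponential point outside an explicit countable union of proper subvarieties, then its exponential points are Zariski dense. No assumption is made on the projection of $V$ to $\C^n$.
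\end{abstract}

\section{Introduction}

In~\cite{Zil} Zilber conjectures that every ``free and rotund'' subvariety $V$ of $\C^n\times(\C^*)^n$ has a point of the form
$$(z_1,\ldots,z_n,e^{z_1},\ldots,e^{z_n}).$$
This would imply that the complex exponential field is quasiminimal~\cite{BK}. The conjecture is open (see~\cite{Asl} for a recent account). It is known for $n=1$~\cite{Mar}, when the projection of $V$ to $\C^n$ is dominant~\cite{BM,DFT,AKM} or is a curve~\cite{MM}, and when $V$ is the product of a linear space with a subvariety of the torus~\cite{Gal}. Each of these results restricts the projection to $\C^n$.

The conjecture as a whole implies that exponential points are Zariski dense in $V$. The deduction uses other varieties, in more variables, and says nothing about a single given system. Does one solution force the existence of many? In this paper we answer this question for all perfectly rotund varieties, which are the minimal cases of the conjecture (compare~\cite{Bays}). Either all exponential points lie in a countable union of proper subvarieties that can be read off from $V$, or they are Zariski dense. We fall short of Zilber's conjecture itself, since we do not produce the first point. For Hodge loci, an ``all or nothing'' theorem of a similar form was obtained in~\cite{BKU} by different means.

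The exceptional subvarieties are defined in section~\ref{special}. Section~\ref{structure} contains the main theorem, an outline of its proof and two tools. The proof occupies the last three sections.

\section{Special Points}\label{special}

We write $G_n=\C^n\times(\C^*)^n$, with coordinates $(z,w)$. A \emph{lattice} is a subgroup $M\subseteq\Z^n$ with torsion-free quotient. A basis $m_1,\ldots,m_r$ of $M$ gives a projection $G_n\to G_r$,
$$p=(z,w)\mapsto p_M=(z_M,w_M)=(m_1\cdot z,\ldots,m_r\cdot z,\ w^{m_1},\ldots,w^{m_r}).$$
The Zariski closure of the image of $V$ is denoted by $V_M$. Polynomials on $G_n$ may contain negative powers of $w$. The norm $|\cdot|$ is Euclidean.

\subsection{Large Fibres}

Let $n\geq2$. An irreducible $V\subseteq G_n$ is \emph{perfectly rotund} if $\dim V=n$ and $\dim V_M>\rk M$ whenever $0<\rk M<n$. Such a variety is not invariant under any one-dimensional subtorus of $(\C^*)^n$, since the lattice $M$ of characters trivial on this subtorus would give $\dim V_M\leq n-1$.

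For $v\in\R^n$ and $F=\sum_m a_m(z)w^m$, let $\ini_vF$ be the sum of the terms with $m\cdot v$ minimal. Let $\ini_vV\subseteq G_n$ be the zero set of all $\ini_vF$ with $F$ in the ideal of $V$. In particular $\ini_0V=V$. There is a finite subset of this ideal whose initial forms define $\ini_vV$ for every $v$. Hence only finitely many varieties $\ini_vV$ occur, and each has dimension at most $n$ (see~\cite[Chapter~2]{MS}).

For $0<\rk M<n$, consider the points $q$ such that, for some $v$ orthogonal to $M$, the fibre $\{p\in\ini_vV;\ p_M=q\}$ has dimension at least $n-\rk M$. Let $S_M$ be the Zariski closure of this set. We say that $p\in V$ is \emph{special} if $p_M\in S_M$ for some such $M$. Since
$$\dim S_M\leq\rk M<\dim V_M,$$
the special points form a countable union of proper subvarieties of $V$. These are defined over any algebraically closed field of definition of $V$.

Here is an example. Let $P_1,\ldots,P_n\in\C[t]$ vanish at $0$ and be linearly independent over $\Q$. Let $V=Z\times W$, where $Z$ is the curve parametrized by the $P_j$ and $W$ is the hypersurface $w_1+\cdots+w_n=n$. The map $z\mapsto z_M$ has finite fibres on $Z$, so a large fibre must contain a whole coset of the subtorus $\{w_M=1\}$. For a coset, being contained in $\ini_vW$ is a closed condition. The subtorus itself is not contained in $W$, and $\ini_vW$ misses $(1,\ldots,1)$ when $v\neq0$. It follows that $V$ is perfectly rotund and that the exponential point with $z=0$ is not special.

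\subsection{Minimal Varieties}

We use Ax's theorem~\cite{Ax} in the following form.

\begin{theorem}\label{ax}
Let $E$ be a field of characteristic $0$ with finitely many derivations, and $C$ their common field of constants. Let $y\in E^r$ and $u\in(E^*)^r$ satisfy $\partial u_j=u_j\partial y_j$ for all $j$ and $\partial$. Let $N=\{m\in\Z^r;\ m\cdot y\in C\}$. Then
$$\td(y,u/C)\geq r-\rk N+\rk(\partial y_j)_{\partial,j}.$$
\end{theorem}

For an irreducible $B\subseteq G_r$ set $d(B)=\dim B-r$. Suppose that $(y,u)$ above is a generic point of $B$ over an algebraically closed subfield of $C$, and that $y$ is not constant. Since $(y,u)_N$ is constant, we get
\begin{equation}\label{axd}
d(B)>d(B_N).
\end{equation}
We call $B$ \emph{minimal} if $r\geq1$ and $d(B)<d(B_N)$ for every lattice $N\neq\Z^r$. For $N=0$ this says that $\dim B<r$.

Throughout, $F$ denotes a finite tuple of generators of the ideal of $B$. For a polynomial $g$ on $G_r$ we write $g[x]=g(x,e^x)$.

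\begin{lemma}\label{minimal}
Let $B$ be minimal.
\begin{itemize}
\item[(i)] Some $r\times r$ minor of the Jacobian matrix of $x\mapsto F[x]$ is of the form $g_0[x]$, where $g_0$ does not vanish identically on $B$.
\item[(ii)] $B$ is not invariant under $z\mapsto z+2\pi i\nu$ for any nonzero $\nu\in\Z^r$.
\end{itemize}
\end{lemma}
\begin{proof}
If (i) fails, a vector in the kernel of this matrix defines a nonzero derivation of $\C(B)$ with $\partial w_j=w_j\partial z_j$. Then~(\ref{axd}) contradicts minimality. If (ii) fails, $B$ is invariant under the line $\C\nu$, so $d(B_N)\leq d(B)$ for $N=\nu^\perp$.
\end{proof}

\section{Structure of the Proof}\label{structure}

\begin{theorem}[Main Theorem]\label{main}
Let $V\subseteq G_n$ be perfectly rotund, and assume that $V$ has an exponential point which is not special. Then the exponential points are Zariski dense in $V$. More precisely, for any proper Zariski closed $D\subset V$ and any $\alpha<1$, the number of exponential points of $V\setminus D$ with $|z|\leq T$ is not $O(T^\alpha)$.
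\end{theorem}

The range of $\alpha$ is optimal: the equation $e^t+e^{\sqrt2t}=2$ is an instance of our example and has $O(T)$ roots with $|t|\leq T$. A generic point of $V$ is not special, so we have the following consequence.

\begin{corollary}
If a perfectly rotund variety has an exponential point which is generic over a field of definition, then its exponential points are Zariski dense.
\end{corollary}

The main theorem is proved in section~\ref{isolation}. Consider the map
$$\delta:V\to(\C^*)^n,\qquad\delta(z,w)=(w_1e^{-z_1},\ldots,w_ne^{-z_n}),$$
whose fibre over $1$ is the set of exponential points. In section~\ref{residue} we show that the values of a rapidly decreasing entire function of small exponential type satisfy a linear relation on almost every fibre of $\delta$. This is a version of the Euler--Jacobi formula (see~\cite{Kho} for tori and~\cite{BY} for residues of exponential polynomials). As in the Cayley--Bacharach theorem~\cite{GH}, such a function then cannot vanish at all points of a fibre but one.

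If there are few exponential points, Newton's method shows that most approximate solutions nearly satisfy an overdetermined system. In section~\ref{over} we construct a function which is very small on the approximate solutions of such a system and equals $1$ at a given point. This contradicts the linear relation.

We now describe two tools. Let $\mathcal R$ be a nonprincipal ultrapower of $\R$ indexed by $\mathbb N$, and let $K=\mathcal R(i)$. A positive infinitesimal $\eta$ defines a valuation ring of $K$ and its maximal ideal:
\begin{align*}
\mathcal O&=\{y;\ |y|\leq\eta^{-s}\text{ for all real }s>0\},\\
\mathfrak m&=\{y;\ |y|\leq\eta^{s}\text{ for some real }s>0\}.
\end{align*}
We call this the \emph{$\eta$-valuation}. It is trivial on $\C$, and residues are denoted by a bar. The word ``definable'' refers to the o-minimal structure $\R_{\rm an,exp}$~\cite{DM}, and ``finite'' means finite in the standard sense.

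The second tool is the determinant method of Bombieri and Pila~\cite{BP}. Its use for points which are only close to a definable set is due to Habegger~\cite{Hab}.

\begin{lemma}\label{det}
Let $T\in\mathcal R$ be positive and infinite, let $Y\subseteq[-T,T]^a$ be definable with empty interior, and let $\gamma>0$ be real. There are finite $C$ and $d$ such that the integer points within $T^{-C}$ of $Y$ lie on at most $T^\gamma$ hypersurfaces of degree at most $d$.
\end{lemma}
\begin{proof}
For $a=1$ the set $Y$ is finite. Let $a\geq2$ and $s=\binom{d+a}{a}$. By the parametrization theorem of~\cite{PW}, for any finite $b$ the set $Y/T$ is covered by finitely many maps from $(0,1)^{a-1}$ of $C^b$ norm at most $1$. Cut their domains into cubes of side about $T^{-\gamma/a}$. Evaluate the $s$ monomials of degree at most $d$ at $s$ integer points close to the same piece of $Y$. For large $b$ and $C$, Taylor's formula bounds the determinant by a finite multiple of $T^{ds-\gamma\beta/a}$, where $\beta\geq c(a)s^{a/(a-1)}$. For large $d$ this is less than $1$, so all these integer determinants vanish. One hypersurface for each piece is therefore enough.
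\end{proof}

\section{A Residue Formula}\label{residue}

\subsection{Forms which Decay along the Torus}

Let $X$ be a smooth projective variety with nonzero rational functions $w_1,\ldots,w_n$ whose divisors have simple normal crossings. For a prime divisor $E$ let $v_E=(\ord_Ew_j)_j$. For $\xi\in\R^n$ set
$$\mathcal L_\xi=\mathcal O_X\Big(K_X+\sum_E\lceil\xi\cdot v_E\rceil E\Big).$$
Its local sections are the rational forms $\omega$ of top degree such that
\begin{equation}\label{order}
\ord_E\omega+\xi\cdot v_E>-1
\end{equation}
for all $E$. Note that $\mathcal L_\xi\subseteq\mathcal L_{\xi'}$ for $\xi'$ close to $\xi$. The next lemma is a toric counterpart of a theorem of Ein and Lazarsfeld on subvarieties of abelian varieties~\cite{EL}.

\begin{lemma}\label{forms}
Let $W\subseteq(\C^*)^n$ be irreducible and invariant under no subtorus of positive dimension. Let $X$ be a birational model of $W$ as above. Then $H^0(X,\mathcal L_\xi)\neq0$ for all $\xi$ in a nonempty open set.
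\end{lemma}
\begin{proof}
It is enough to find one $\xi$. We use induction on $\dim W$, the case of a point being trivial. Choose $m\in\Z^n$ such that $t=w^m$ is not constant on $W$. After blowing up we may assume that $t:X\to\mathbb P^1$ is a morphism. There are only countably many subtori, so the components of a very general fibre of $t$ on $W$ satisfy the hypothesis. Hence $t_*\mathcal L_\xi\neq0$ for $\xi$ in a nonempty open set.

In this set choose a rational $\xi$ with the following property: for each $\xi'\in\xi+\R m$, the vectors $v_E$ with $\xi'\cdot v_E\in\Z$ lie on a single line $\Q v$. This only requires $\xi+\R m$ to avoid a locally finite, periodic family of rational affine subspaces of codimension two.

We claim that $H^1(X,\mathcal L_{\xi'})=0$ for all $\xi'\in\xi+\R m$. We may assume that $\xi'$ is rational. The divisor $\Delta=\sum_E(\lceil\xi'\cdot v_E\rceil-\xi'\cdot v_E)E$ has coefficients in $[0,1)$, and $\mathcal L_{\xi'}$ is $\Q$-linearly equivalent to $K_X+\Delta$. The monomials $w^\mu$ with $\mu\cdot v=0$ have their poles in the support of $\Delta$. They define a generically finite map, because $W$ is not invariant under the subtorus with direction $v$. Thus $\Delta$ is big. Write $\Delta\sim_\Q H+\Delta'$ with $H$ ample and $\Delta'$ effective. For small $\epsilon>0$ the pair $(X,(1-\epsilon)\Delta+\epsilon\Delta')$ is klt, and the claim follows from the Kawamata--Viehweg--Nadel vanishing theorem~\cite[Chapter~9]{Laz}.

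The sheaves $\mathcal E_s=t_*\mathcal L_{\xi+sm}$ are vector bundles on $\mathbb P^1$ of the same positive rank, and $H^1(\mathcal E_s)=0$ by the claim. Suppose that $H^0(\mathcal E_s)=0$ for all real $s$. Then they all have the same degree. The inclusions $\mathcal E_s\subseteq\mathcal E_{s'}$ for $s'$ close to $s$ are therefore equalities, and $\mathcal E_s$ does not depend on $s$. This is absurd since $\mathcal E_{s+1}=t^{-1}\mathcal E_s$.
\end{proof}

\subsection{Vanishing of the Trace}

Set $\theta_j=dw_j/w_j-dz_j=d\delta_j/\delta_j$ and $\Theta=\theta_1\wedge\cdots\wedge\theta_n$. If $V$ is perfectly rotund then $\Theta\neq0$ on $V$, by~(\ref{axd}). Integrals over $(\C^*)^n$ are taken with respect to Haar measure.

\begin{proposition}\label{trace}
Let $V$ be perfectly rotund. There are a nonzero meromorphic function $c$ on $V$ and constants $\tau_0,N>0$ with the following properties.
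\begin{itemize}
\item[(i)] The function
$\Phi(a)=\sum_{\delta(p)=a}|c(p)|\,e^{\tau_0|\re z|}(1+|z|)^{-N}$, where $p=(z,w)$,
is locally integrable on $(\C^*)^n$.
\item[(ii)] If $f$ is entire and $f(z)=O\big(e^{\tau_0|\re z|}(1+|z|)^{-N}\big)$, then for almost all $a$
$$\sum_{\delta(p)=a}c(p)f(z)=0.$$
\end{itemize}
\end{proposition}
\begin{proof}
Let $X$ be a smooth projective compactification of a dense open subset $V'$ of $V$, with simple normal crossing boundary, such that $z$ extends to a morphism $X\to\mathbb P^n$. Lemma~\ref{forms} applies to the components of a very general nonempty fibre of $z$. Hence $z_*\mathcal L_\xi\neq0$ for some $\xi$, and this sheaf has a nonzero section $\omega$ over the affine space $\C^n$. Condition~(\ref{order}) is open in $\xi$. After moving $\xi$ we may assume that it holds on a cube $Q=\xi+[-\tau_0,\tau_0]^n$ without integer points, for every $E$ which does not lie over the hyperplane at infinity. Set $c=e^{\xi\cdot z}\omega/\Theta$.

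Let $\psi=(1+|z|)^{-N}\max_{\xi'\in Q}|w^{\xi'}|$. Away from $z=\infty$ the forms $\theta_j$ have at most logarithmic poles. For large $N$, the factor $(1+|z|)^{-N}$ cancels all poles over $z=\infty$. By~(\ref{order}), near a point where the boundary is $x_1\cdots x_j=0$, the density $\psi|\omega\wedge\overline\Theta|$ is therefore $O(|x_1\cdots x_j|^{\epsilon-2})$ for some $\epsilon>0$. So it is integrable on $X$. The same holds if one factor $\overline\theta_j$ is replaced by the conjugate of a logarithmic $1$-form.

Write $y=(\log|a_j|)_j$. When $\delta(p)=a$ we have $|e^{\xi'\cdot z}|=|w^{\xi'}|e^{-\xi'\cdot y}$. The change of variables formula gives
\begin{equation}\label{integral}
\int\Phi(a)\,e^{\xi\cdot y-\tau_0|y|}<\infty,
\end{equation}
which proves (i).

Let $u(a)$ be the sum in (ii), and let $\beta$ be a smooth $(0,n-1)$-form with compact support on $(\C^*)^n$. Choose cutoff functions on $V'$ which tend to $1$ and whose differentials are uniformly bounded as logarithmic forms. Stokes' theorem and dominated convergence give
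$$\int_{V'}f(z)e^{\xi\cdot z}\,\omega\wedge\overline\partial(\delta^*\beta)=0.$$
This means that $\overline\partial u=0$ as a distribution. Hence $u$ agrees almost everywhere with a Laurent series $\sum u_ma^m$. By~(\ref{integral}), $|u_m|\int_{\R^n}e^{(m+\xi)\cdot y-\tau_0|y|}dy$ is finite. Since $|m+\xi|>\tau_0$ the integral diverges, so $u_m=0$ for all $m$.
\end{proof}

\section{Overdetermined Systems}\label{over}

\subsection{Counting Approximate Solutions}

An overdetermined system may have many solutions, as $z_2=z_1^2/2\pi i$, $e^{z_1}=e^{z_2}=1$ shows. We prove that there are few of them modulo $2\pi i\Z^r$. Point counting and Ax's theorem are combined for exact solutions in~\cite{SCZ}. Here we need approximate solutions.

\begin{proposition}\label{count}
Let $B\subseteq G_r$ be minimal and $\vartheta>0$. There are $\epsilon>0$ and a polynomial $g$, not identically zero on $B$, such that the following holds for $0<\rho<\epsilon$ and $1\leq T\leq\rho^{-\epsilon}$. Any set of points $x\in\C^r$ which satisfy
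$$|\im x|\leq T,\quad|\re x|\leq\epsilon\log(1/\rho),\quad|F[x]|\leq\rho,\quad|g[x]|\geq\rho^\epsilon$$
and are pairwise at least $\rho^\epsilon$ apart modulo $2\pi i\Z^r$ has at most $T^\vartheta/\epsilon$ elements.
\end{proposition}
\begin{proof}
Assume the opposite. Let $k_0$ be a countable algebraically closed field of definition of $B$. Enumerate the polynomials over $k_0$ which are not identically zero on $B$. Take counterexamples where $g$ is the product of the first $m$ of them and $\epsilon$ tends to $0$ fast enough with $m$, and pass to the ultrapower. Now $\epsilon$ and $\rho$ are infinitesimal, and we use the $\rho$-valuation. For each point $x$ of our set, the coordinates of $x$ are in $\mathcal O$, those of $e^x$ are units, and the residue of $(x,e^x)$ is generic in $B$ over $k_0$. Write $x=\ell+2\pi ik$, where $k$ is an integer vector and $|\im\ell_j|\leq\pi$.

\emph{Step 1: $\ell$ is a definable function of $k$ modulo $\mathfrak m$.} Choose an infinitesimal $\epsilon'>0$ such that the minor $g_0$ of Lemma~\ref{minimal} satisfies $|g_0[x]|\geq\rho^{\epsilon'}$ on our set. For real $k\in[-T,T]^r$, let $E_k$ be the set of all $\ell$ with $|\im\ell_j|\leq\pi$, $|\re\ell|\leq\epsilon\log(1/\rho)$ and
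$$|F(\ell+2\pi ik,e^\ell)|\leq\rho,\qquad|g_0(\ell+2\pi ik,e^\ell)|\geq\rho^{\epsilon'}.$$
This is a definable family. By Taylor's formula no two points of $E_k$ are at distance exactly $\rho^{1/2}$. Its definably connected components therefore have diameter at most $\rho^{1/2}$. Finitely many definable functions of $k$ meet all these components. For one of them, say $\lambda$, we obtain an infinite internal set $X$ of at least $T^\vartheta$ integer points $k$ such that $\lambda(k)\equiv\ell$ modulo $\mathfrak m$ for a point $\ell+2\pi ik$ of our set. The residues of the $\lambda(k)$ are pairwise distinct, and $T$ is infinite.

\emph{Step 2: a generic point of $X$.} Call an internal set \emph{large} if it has at least $T^\gamma$ elements for some real $\gamma>0$. Let $a\geq1$ be the least dimension of a semialgebraic set over $\mathcal R$ which contains a large subset of $X$. Replace $X$ by such a subset. By cell decomposition we may assume that $X$ lies on the graph of a semialgebraic map $y\mapsto k(y)$, where $y$ consists of $a$ of the coordinates. We view $X$ as a subset of $\mathcal R^a$ and $\lambda$ as a function of $y$.

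No hypersurface of finite degree contains a large subset of $X$. By Lemma~\ref{det}, for each definable $Y$ with empty interior there is a finite $C$ such that at most $|X|^{1/2}$ points of $X$ are within $T^{-C}$ of $Y$.

For each finite $m$, there are also at most $|X|^{1/2}$ points of $X$ near which $\lambda$ is $C^1$ and $|\nabla\lambda|<\rho^{1/m}$. Indeed, otherwise two of them would be joined by a definable path along which this inequality holds. Such a path has finitely many monotone pieces, so its length is at most a finite multiple of $T$. The two values of $\lambda$ would then have the same residue.

Let $P$ be a countable elementary substructure of $\mathcal R$ (in a countable reduct) containing all our parameters, with $k_0\subseteq P(i)$. By saturation some $y\in X$ avoids all the exceptional sets above, for all $m$ and all $P$-definable $Y$. Every $P$-definable set containing $y$ then contains a ball around $y$ of radius $T^{-C}$ with $C$ finite. Moreover $\nabla\lambda(y)$ is not zero modulo $\mathfrak m$.

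\emph{Step 3: derivations.} Let $E$ be the field of values at $y$ of $P$-definable functions to $K$. The partial derivatives define derivations $\partial_1,\ldots,\partial_a$ of $E$. If $|h(y)|\leq\rho^s$ then $|\partial_jh(y)|\leq\rho^{s-s'}$, for all rational $s$ and $s'>0$. Indeed, for real $h$ the opposite pair of inequalities would hold on a ball of radius $T^{-C}$, contrary to the mean value theorem. So the $\partial_j$ preserve $\mathcal O$ and $\mathfrak m$ and act on the residue field of $E$. Let $C_0$ be their field of constants there.

Set $w=e^\lambda$ and $N=\{m;\ m\cdot\bar\lambda\in C_0\}$. By Step~2, $N\neq\Z^r$. The matrix $(\partial_j\bar y_l)$ has rank $a$, so Theorem~\ref{ax} gives
$$\td(\bar k,\bar\lambda,\bar w/C_0)\geq r-\rk N+a.$$
Since $k$ is algebraic over $P(y)$ we have $\td(\bar k/C_0)\leq a$. With $x=\lambda+2\pi ik$, this shows that $\td(\bar x,\bar w/C_0(\bar k))\geq r-\rk N$. But $(\bar x,\bar w)_N$ has its coordinates in $C_0(\bar k)$. Hence $\dim B-\dim B_N\geq r-\rk N$, which contradicts minimality.
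\end{proof}

\subsection{Vanishing at the Integer Points of a Variety}

Let $A\subseteq\C^r$ be an algebraic set and $\Lambda$ a finite subset of $A\cap\Z^r$. A \emph{$T$-flat} of $(A,\Lambda)$ is a complex affine subspace of $A$ which contains a point of $\Lambda$ and whose direction is spanned by integer vectors of norm at most $T$. In particular the points of $\Lambda$ are $T$-flats.

\begin{lemma}\label{interp}
For all $r,d$ there are $\kappa,T_*>0$ with the following property. Let $A$ be defined by equations of degree at most $d$, and let $T\geq T_*$, $0<\sigma\leq1$. If $\zeta\in\C^r$ is at distance at least $\sigma$ from every $T$-flat of $(A,\Lambda)$, there is an entire $f$ which vanishes on $\Lambda$ and satisfies
$$f(\zeta)=1,\qquad|f(y)|\leq(T/\sigma)^T\exp(T^{-\kappa}|\im y|).$$
\end{lemma}
\begin{proof}
We use induction on $r$ and then on $\dim A$. If $\Lambda$ is empty, which is the case when $r=0$, take $f=1$. The components of $A$ are bounded in number and degree. It is therefore enough to treat an irreducible $A$, with the better constant $(T/\sigma)^{T^{3/4}}$. We will apply the induction hypothesis with $T^{1/2}$ in place of $T$. Let $\kappa'$ be the exponent that it provides. Set $h=T^\gamma$, where $\gamma>0$ is small compared with $\kappa'$. Below, $C$ depends only on $r$.

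Suppose first that $A+\nu=A$ for some nonzero $\nu\in\Z^r$ with $|\nu|\leq h$. Then $A$ is invariant under $\C\nu$. There is a surjection $\pi:\Z^r\to\Z^{r-1}$ which kills $\nu$, such that $\pi$ and a right inverse have norm at most $h^C$. The preimage of a $T^{1/2}$-flat of $(\pi A,\pi\Lambda)$ is a $T$-flat of $(A,\Lambda)$. Apply the induction hypothesis to $\pi A$, $\pi\Lambda$, $\pi\zeta$ and $\sigma h^{-C}$, and compose with $\pi$.

Suppose now that there is no such $\nu$. The points of $\Lambda$ which are within $h$ of another point of $\Lambda$ lie in at most $Ch^r$ sets $A\cap(A+\nu)$ of smaller dimension. We take one function from the induction hypothesis for each of these sets.

The remaining points form an $h$-separated set $\Lambda_0$. Fix an entire $\varphi$ with $\varphi(0)=1$ and $|\varphi(y)|\leq C(1+|y|)^{-r-2}e^{|\im y|}$. For a large constant $b$ set
$$\varphi_k(y)=\varphi\Big(\frac{b(y-k)}h\Big)\Big(1+\frac{\langle y-k,k-\zeta\rangle}{|k-\zeta|^2}\Big).$$
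Then $\varphi_k(k)=1$ and $\varphi_k(\zeta)=0$. At most one $k\in\Lambda_0$ has $|k-\zeta|<h/2$, and for it we use the factor $1-\varphi_k$. Among the other points we have $\sum_{k\neq k'}|\varphi_k(k')|\leq1/2$ if $b$ is large. Hence there are coefficients $|a_k|\leq2$ such that $1-\sum a_k\varphi_k$ vanishes at all of them. Both factors are bounded by $(Ch/\sigma)e^{b|\im y|/h}$. The product of all our factors has the required properties if $\gamma$ and then $\kappa$ are small enough.
\end{proof}

\subsection{The Auxiliary Function}

For an entire function $f$ we set $\|f\|_\tau=\sup|f(x)|e^{-\tau|\re x|}$. Then $\|fg\|_{\tau+\tau'}\leq\|f\|_\tau\|g\|_{\tau'}$. For $\tau\leq1$, Cauchy's inequalities give $|\nabla f(x)|\leq C\|f\|_\tau e^{\tau|\re x|}$. From now on $L=\log(1/\eta)$.

\begin{proposition}\label{aux}
Let $B\subseteq G_r$ be minimal, $x_0\in\C^r$ and $0<\sigma,\tau<1$. There are $\epsilon>0$ and a polynomial $g$, not identically zero on $B$, such that the following holds for all small $\eta>0$. There is an entire $f$ with $f(x_0)=1$ and $\|f\|_\tau\leq\eta^{-\tau}$ such that $|f(x)|\leq\eta e^{\tau|\re x|}$ whenever
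\begin{equation}\label{near}
|x|\leq L^2,\quad|x-x_0|\geq\sigma,\quad|\re x|\leq\epsilon L,\quad|F[x]|\leq\eta,\quad|g[x]|\geq\eta^\epsilon.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Constants.} Let $d$ bound the degree of $F$ in $z$, and let $\kappa,T_*$ be given by Lemma~\ref{interp}. Let $g_1$ and $\epsilon_1<1$ be given by Proposition~\ref{count} for $\vartheta=\min(\kappa,1)/8$. Set $c_j=(\epsilon_1/4)^j$ and $J=\binom{d+r}{r}$. Let $T_0\geq T_*$ be a large power of $2$. By Lemma~\ref{minimal}(ii), for each integer vector $0<|\nu|\leq T_0$ some component of $F(z+2\pi i\nu,w)$ is not identically zero on $B$. Let $g$ be the product of $g_1$ and these components. The number $\epsilon$ is chosen last. On the set~(\ref{near}) each factor of $g$ is at least $\eta^{O(\epsilon)}$. Near this set, our polynomials and their derivatives are at most $\eta^{-O(\epsilon)}$.

\emph{Families.} Write a point of~(\ref{near}) as $\ell+2\pi ik$ with $|\im\ell_j|\leq\pi$. Consider the polynomials of degree at most $d$ which vanish on
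$$\{k\in\Z^r;\ |k|\leq L^3,\ |F[\ell+2\pi ik]|\leq\eta^{c_j}\},$$
and let $A_j(\ell)$ be their zero set. These spaces of polynomials decrease with $j$, so $A_j(\ell)=A_{j+1}(\ell)$ for some $j\leq J$. We say that our point has \emph{level} $j$. On integer vectors $F[\ell+2\pi ik]$ is a polynomial in $k$ of degree at most $d$. By Cramer's rule,
\begin{equation}\label{cramer}
|F[\ell+2\pi ik]|\leq L^{O(1)}\eta^{c_j}\leq\rho:=\eta^{c_j/2}\quad\text{for }k\in A_j(\ell)\cap\Z^r,\ |k|\leq L^3.
\end{equation}

Fix $j$. Among the points of level $j$ choose a maximal family which is $\rho^{\epsilon_1}$-separated modulo $2\pi i\Z^r$. Let $\ell_1,\ldots,\ell_s$ be the corresponding values of $\ell$. Proposition~\ref{count} gives $s=O(L^{2\vartheta})$. Each point of level $j$ is within $\rho^{\epsilon_1}=\eta^{2c_{j+1}}$ of some $\ell_m+2\pi ik$. Let $\Lambda_m$ be the set of the $k$ which occur for a given $m$. For $k\in\Lambda_m$ we have $|F[\ell_m+2\pi ik]|\leq\eta^{c_{j+1}}$, and the factors of $g$ are still at least $\eta^{O(\epsilon)}$ at this point. In particular
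$$\Lambda_m\subseteq A_{j+1}(\ell_m)=A_j(\ell_m)=:A^m.$$

\emph{Flats.} Set $\zeta_m=(x_0-\ell_m)/2\pi i$ and $\sigma'=\sigma/4\pi$. Let $T_m\leq L^{1/2}$ be the largest power of $2$ such that every $T_m$-flat of $(A^m,\Lambda_m)$ is at distance at least $\sigma'$ from $\zeta_m$. We claim that $T_m$ exists and is at least $T_0$. Indeed, the points of $\Lambda_m$ are far enough from $\zeta_m$. There is no $T_0$-flat of positive dimension, since by~(\ref{cramer}) one of the factors of $g$ would be at most $\rho$ at a point of $\Lambda_m$.

Suppose that $T_m=T\leq L^{1/2}/2$. Then some $2T$-flat passes within $1$ of $\zeta_m$. The real part of $\zeta_m$ is bounded, so this flat contains a grid of integer points of norm $O(T)$ with $\deg g_1+1$ points in each of its directions. It also contains a point of $\Lambda_m$. By Lagrange interpolation, $|g_1[\ell_m+2\pi ik]|\geq L^{-O(1)}\eta^{O(\epsilon)}\geq\rho^{\epsilon_1}$ at some point $k$ of the grid. By~(\ref{cramer}) and Proposition~\ref{count}, there are at most $CT^\vartheta$ such indices $m$, with $C$ independent of $T_0$. Summing over the powers of $2$ we get
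$$\sum_mT_m^{-\kappa}\leq C'T_0^{-\kappa/2}+O(L^{2\vartheta-\kappa/2}),$$
where $C'$ is also independent of $T_0$.

\emph{Conclusion.} Let $f_m$ be the function given by Lemma~\ref{interp} for $A^m$, $\Lambda_m$, $\zeta_m$, $T_m$ and $\sigma'$. Let $f_0(x)$ be the product of the $f_m((x-\ell_m)/2\pi i)$ over all $m$ and all levels. Then $f_0(x_0)=1$. We have $\sum_mT_m\log(T_m/\sigma')=o(L)$ and $|\re\ell_m|\leq\epsilon L$. So for any given $\beta>0$ we can choose $T_0$ such that $\|f_0\|_\beta\leq\eta^{-\beta}$ for small $\eta$. Each point $x$ of~(\ref{near}) is within $\eta^{2c_{J+1}}$ of a zero of $f_0$. Hence $|f_0(x)|\leq\eta^{c_{J+1}}e^{\beta|\re x|}$ if $\beta<c_{J+1}$. Take $f=f_0^e$ with $e=\lceil1/c_{J+1}\rceil$ and $\beta=\tau/2e$. Note that $e$ does not depend on $T_0$.
\end{proof}

\section{Isolating a Point}\label{isolation}

Fix a perfectly rotund $V$ and a proper closed $D\subset V$. Let $V'\subseteq V\setminus D$ be a smooth dense open subset. Embed $V'$ in a smooth variety $X$, with simple normal crossing boundary, so that $z$ extends to a proper morphism $X\to\C^n$. Let $k_0$ be a countable algebraically closed field over which all of this is defined.

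We call $(M,B)$ an \emph{obstruction} if $M$ is a nonzero lattice, $B\subseteq G_{\rk M}$ is minimal and defined over $k_0$, and either $M=\Z^n$ or $B\subseteq S_M$.

\begin{lemma}\label{newton}
Let $\eta$ be a positive infinitesimal. Let $p=(z,w)\in V(K)$ satisfy $|z|\leq L^2$ and $|\delta(p)-1|\leq\eta$. One of the following holds.
\begin{itemize}
\item[(i)] There is an exponential point $(z',w')\in V'(K)$ with $|z'-z|\leq\eta^{1/2}$.
\item[(ii)] For some obstruction $(M,B)$, the coordinates of $w_M$ are units for the $\eta$-valuation and the residue of $p_M$ is generic in $B$ over $k_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $U$ be the lattice of all $m$ such that $w^m$ is a unit. For a lattice $N\subseteq U$ set $d(N)=\td(\overline{p_N}/k_0)-\rk N$.

Suppose first that $d$ takes a negative value. Let $M$ be minimal among the lattices where $d$ attains its minimum. The locus $B$ of $\overline{p_M}$ is then a minimal variety. It remains to see that $B\subseteq S_M$ if $M\neq\Z^n$.

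Choose $t\in(K^*)^n$ with the same valuations as $w$ and with $t^m=1$ for $m\in U$. Choose $v\in\R^n$ with $v^\perp\cap\Z^n=U$ which orders the monomials of the finite set of equations from section~\ref{special} in the same way as the valuation. The residue of $(z,w/t)$ then lies on $\ini_vV$. This variety is invariant under the subtorus $\{w_U=1\}$. Its fibre over $\overline{p_M}$ therefore has dimension at least
$$\td\big(\overline{p_U}/k_0(\overline{p_M})\big)+n-\rk U=d(U)-d(M)+n-\rk M\geq n-\rk M.$$
This proves (ii).

Suppose now that $d\geq0$. The valuations of the $w_j$ generate a group of rank $n-\rk U$, so $\td(p/k_0)\geq d(U)+n\geq n$. Hence $p\in V'(K)$. By properness $p$ has a reduction $\bar p$ on $X$. Take an affine neighbourhood of $\bar p$, defined over $k_0$, with \'etale coordinates $x_1,\ldots,x_n$. We choose it so that the boundary is $x_1\cdots x_j=0$, the functions $x_1,\ldots,x_j$ vanish at $\bar p$, and each $w_l$ is a unit times a monomial in them.

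The lattice $N$ of all $m$ for which $w^m$ is a unit on this chart is contained in $U$, and
$$n-j\leq\rk N\leq\td(\overline{p_N}/k_0)\leq\td(\bar p/k_0)\leq n-j.$$
So the matrix of exponents has rank $j$, the point $\bar p$ is generic in its stratum, and $\bar p$ is algebraic over $\overline{p_N}$. By~(\ref{axd}) and the assumption $d\geq0$, the forms $m\cdot\theta$ with $m\in N$ span the cotangent space of this stratum at $\bar p$.

Consider the Jacobian determinant of $\log\delta$ with respect to
$$(\log x_1,\ldots,\log x_j,x_{j+1},\ldots,x_n).$$
It is a regular function on the chart, and we have just shown that it does not vanish at $\bar p$. Its value at $p$ is therefore a unit, while all regular functions on the chart have values in $\mathcal O$ at $p$. For every real $s>0$ these coordinates are thus valid on a ball of radius $\eta^s$ around $p$. On this ball the first two derivatives of $\log\delta$ are at most $\eta^{-s}$, and the Jacobian at $p$ is at least $\eta^s$. Newton's method now gives (i).
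\end{proof}

\begin{proposition}\label{isolate}
Let $p_0=(z_0,w_0)$ be an exponential point of $V$ which is not special, and let $0<\sigma,\tau<1$. Assume that $V\setminus D$ has $O(T^\alpha)$ exponential points with $|z|\leq T$, for some $\alpha<1$. For all small $\eta>0$ there is an entire $f$ with $f(z_0)=1$ and $\|f\|_\tau\leq\eta^{-\tau}$ such that $|f(z)|\leq\eta e^{\tau|\re z|}$ for every $p=(z,w)\in V$ with
\begin{equation}\label{others}
|\delta(p)-1|\leq\eta,\qquad|z-z_0|\geq\sigma,\qquad|z|\leq L\log L.
\end{equation}
\end{proposition}
\begin{proof}
Enumerate the triples $(M,B,e)$, where $(M,B)$ is an obstruction and $e$ a positive integer. Choose $\tau_l>0$ with $\sum\tau_l\leq\tau/2$, and consider the $l$-th triple.

If $M\neq\Z^n$ then $(p_0)_M\notin B$, because $p_0$ is not special. For small $\eta$, the points $x$ with $|F[x]|\leq\eta^{1/e}$ therefore stay at a fixed distance from $x_0=(z_0)_M$. If $M=\Z^n$, such a distance is provided by~(\ref{others}). Apply Proposition~\ref{aux} with $\eta^{1/e}$ in place of $\eta$ and a sufficiently small type. Raise the resulting function to the power $2e$ and compose it with $z\mapsto z_M$. We obtain $f_l$ with
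$$f_l(z_0)=1,\qquad\|f_l\|_{\tau_l}\leq\eta^{-\tau_l},\qquad|f_l(z)|\leq\eta^2e^{\tau_l|\re z|}\text{ on }X_l(\eta).$$
Here $X_l(\eta)$ is the set of points~(\ref{others}) such that $z_M$ satisfies~(\ref{near}) for $\eta^{1/e}$.

We claim that there is $l_0$ such that, for small $\eta$, each point~(\ref{others}) lies in some $X_l(\eta)$ with $l\leq l_0$, or has $|z-z'|\leq\eta^{1/2}$ for an exponential point $(z',w')$ of $V\setminus D$. Otherwise the ultrapower contains a point which satisfies none of these conditions, for an infinitesimal $\eta$. By Lemma~\ref{newton} it comes with an obstruction $(M,B)$. Since $e^{z_M}$ and $w_M$ have the same residue, $|F[z_M]|\leq\eta^{1/e}$ for some finite $e$. The coordinates of $e^{z_M}$ are units. So is $g[z_M]$, because the polynomial $g$ constructed in Propositions~\ref{count} and~\ref{aux} can be taken over $k_0$. Our point thus lies in some $X_l(\eta)$, a contradiction.

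The exponential points which occur in the claim satisfy $\sigma/2\leq|z'-z_0|\leq2L\log L$, and there are $O((L\log L)^\alpha)$ of them. For each of them choose $j$ with $|z'_j-z_{0j}|$ maximal, and form
$$\left(\frac{\sinh\big((z_j-z'_j)/L^2\big)}{\sinh\big((z_{0j}-z'_j)/L^2\big)}\right)^5.$$
This function has $\|\cdot\|_{5/L^2}=O(L^{10})$, and it is at most $\eta^2$ when $|z-z'|\leq\eta^{1/2}$. We take for $f$ the product of these functions and of $f_1,\ldots,f_{l_0}$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Zariski density follows from the second assertion. So assume that the hypotheses of Proposition~\ref{isolate} hold, and let $c$, $\tau_0$, $N$ and $\Phi$ be as in Proposition~\ref{trace}.

First, $p_0$ is isolated in $\delta^{-1}(1)$. Otherwise this fibre contains an irreducible germ of curve at $p_0$. Let $M\neq\Z^n$ be the lattice of all $m$ such that $m\cdot z$ is constant on the germ. By Theorem~\ref{ax} its Zariski closure has dimension greater than $n-\rk M$. Hence $M\neq0$ and $p_0$ is special, contrary to our hypothesis.

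It follows that $\delta$ is a finite branched covering from a neighbourhood $U$ of $p_0$ onto a neighbourhood of $1$. On $U$ we have $|z-z_0|=O(|\delta-1|^{1/\mu})$ for some $\mu\geq1$. Outside $U$ we have $|z-z_0|\geq\sigma>0$ as soon as $\delta$ is close enough to $1$. The points of a fibre of $\delta$ have distinct $z$-coordinates. We can therefore choose a polynomial $P$ such that the meromorphic function
$$h(a)=\sum_{p\in U,\ \delta(p)=a}c(p)P(z)$$
is not identically zero. For some $q>0$ and all small $\eta$,
\begin{equation}\label{lower}
\int_{|a-1|<\eta}|h(a)|\geq\eta^q.
\end{equation}
Fix an integer $s\geq2\mu(q+2)$, and then a positive $\tau\leq\min(\tau_0,1)/2s^2$. Note that $\tau\leq1/2\mu$.

Let $f$ be given by Proposition~\ref{isolate} and set
$$f_1(z)=f(z)\prod_{j=1}^n\Big(\frac{\sinh u_j}{u_j}\Big)^{\lceil L\rceil},\qquad u_j=\frac{\tau(z_j-z_{0j})}{n\lceil L\rceil}.$$
Since $|\sinh u/u|\leq e^{|\re u|}\min(1,1/|u|)$, we have $\|f_1\|_{2\tau}=O(\eta^{-\tau})$. For $|z|\geq L\log L$ the product is at most $(CL/|z|)^Le^{\tau|\re z|}$. Combined with Proposition~\ref{isolate}, this shows that for small $\eta$
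$$|f_1(z)|\leq\eta^{1/2}(1+|z|)^{-N-\deg P}e^{2\tau|\re z|}$$
at all points of $V\setminus U$ with $|\delta-1|\leq\eta$.

Finally let $f_2=1-(1-f_1^s)^s$. At these same points,
$$|Pf_2|=O\big(\eta^{s/2-\tau s^2}(1+|z|)^{-N}e^{\tau_0|\re z|}\big).$$
At the points of $U$ with $|\delta-1|\leq\eta$ we have $|1-f_1|=O(\eta^{1/\mu-\tau})$, so that $|1-f_2|=O(\eta^{s/2\mu})$. The exponents $s/2-\tau s^2$ and $s/2\mu$ are both at least $q+1$.

The function $Pf_2$ satisfies the hypothesis of Proposition~\ref{trace}(ii). Hence for almost all $a$ with $|a-1|<\eta$,
$$h(a)=\sum_{p\in U,\ \delta(p)=a}cP(1-f_2)\ -\sum_{p\notin U,\ \delta(p)=a}cPf_2=O\big(\eta^{q+1}\Phi(a)\big),$$
with a constant independent of $\eta$. Since $\Phi$ is locally integrable, this contradicts~(\ref{lower}).
\end{proof}

\begin{remark}
In the proof, perfect rotundity served only to ensure that $\Theta\neq0$ and that $V$ is invariant under no subtorus of positive dimension. The second condition cannot be dropped from Proposition~\ref{trace}. For $V=\{z_0\}\times(\C^*)^n$ each fibre of $\delta$ is a single point, and no such linear relation exists.
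\end{remark}

\end{document}
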